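# Proof and Limits of Antiphase Synchronization in Environmentally Coupled Rössler Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that $n$ Rössler oscillators coupled to an environment by feedbacks of opposite sign lock with a lag of $2\pi/n$, while $n-1$ zero Lyapunov exponents turn negative. We prove this in two asymptotic regimes of the full equations, and show where it fails. In a chaotic regime, with $n=2,3$, we prove locking for all time on an open set of initial conditions, construct a horseshoe among the locked orbits, and compute the $n-1$ exponents. In the periodic regime we find all $3n+1$ exponents to leading order in closed form, for every $n$ and every coupling strength $K$. For $\mu=4$ and small $\alpha=\beta$ there is a sharp threshold $K_*\in(2.52,2.61)$. Below it the uniform state is stable for every $n\ge5$, and above it the state is unstable for all large $n$.

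PACS numbers: 05.45.Xt

Coupled chaotic oscillators can lock their phases while their amplitudes remain irregular [1]. Mathematical theories of this effect treat periodically driven attractors that are assumed to be phase coherent [2]. For periodic units, repulsive coupling produces families of states with zero mean field [3]. One member is the splay state, in which the phases are equally spaced. Its stability has been analyzed for weakly coupled oscillators [4], Josephson arrays [5], pulse-coupled rotators [6] and phase-isostable reductions [7]. For a single Rössler system there are computer-assisted proofs of chaos [8], averaging results near zero-Hopf points [9], and an asymptotic pulse description with an approximate return map [10].

Our motivation is coupling through a shared medium, for which Katriel analyzed in-phase periodic motion [11]. Ambika and Verma [12] simulated two to four Rössler oscillators coupled in this way. They concluded that, for general $n$, feedbacks of opposite sign spread the phases uniformly and make $n-1$ zero exponents negative. Later work gave an approximate theory for two oscillators, in which the Jacobian is replaced by a fitted constant [13], and simulations of large ensembles [14]. We know of no proof of the conclusion of [12], even for $n=2$, and no determination of its validity for large $n$. Here we prove it for two and three chaotic oscillators, and give an explicit criterion for any number of periodic ones. The treatment of $z$ as a pulse has a precedent in [10]. The idea that higher harmonics decide the stability of a splay state, through sums over residue classes modulo $n$, comes from [4,5].

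The model of [12] has an environment $w$ with $\dot w=-w+(\epsilon_2/n)\sum_jx_j$, which adds $\epsilon_1w$ to each $\dot x_k$. With $u=\epsilon_1w$ and $K=-\epsilon_1\epsilon_2$ it reads

$$\dot x_k=-y_k-z_k+u,\qquad \dot y_k=x_k+\alpha y_k,\qquad \dot z_k=\beta+z_k(x_k-\mu),$$

$$\dot u=-u-\frac Kn\sum_{j=1}^nx_j. \tag{1}$$

Feedbacks of opposite sign correspond to $K>0$. The phase of oscillator $k$ is the argument of $A_k=x_k+iy_k$.

We begin with the chaotic regime. Fix $r>0$, let $\mu$ be large, and put

$$R=\frac{2\mu}{\sqrt3},\qquad \alpha=\frac r{\pi R},\qquad \beta=\frac{\mu e^{-L\mu}}{2\sqrt3\,\pi},\qquad L=\frac2{\sqrt3}-\frac\pi3. \tag{2}$$

**Theorem 1.** *Let $n=2$ or $3$. There is $K_0>0$ such that, for each $K\in(0,K_0)$ and all sufficiently large $\mu$, the following hold.*

*(a) For a nonempty open set of initial conditions and all $t\ge0$,*

$$|A_k|=R+O(1),\qquad \arg A_{k+1}-\arg A_k=\frac{2\pi}n+O(1/\mu).$$

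*(b) If $r\ge10$, these locked orbits include a compact invariant set on which each oscillator independently follows any prescribed sequence of large and small turns with no two consecutive small turns. Every ergodic measure on this set has $n$ positive Lyapunov exponents, one zero exponent, $n+1$ exponents below $-1/2$, and $n-1$ exponents equal to*

$$-\frac{1+1/\sqrt3}{4(n-1)}\,K+O(K^2). \tag{3}$$

*The implied constants depend only on $n$ and $r$.*

*Proof. Step 1: the limit $\mu\to\infty$.* Put $\phi_k=\pi/4+2\pi(k-1)/n$, $\theta_k=t+\phi_k$ and $A_k=(R+b_k)e^{i\theta_k}$. Since $\sum_ke^{i\theta_k}=0$,

$$\dot b_k=e^{-i\theta_k}\Big[u-z_k+\frac{ir}\pi\sin\theta_k+i\alpha\,\mathrm{Im}(b_ke^{i\theta_k})\Big],\qquad \dot u=-u-KX, \tag{4}$$

where $X=n^{-1}\sum_j\mathrm{Re}(b_je^{i\theta_j})$. We follow one turn from the section $\arg A_1=\pi/4$, with initial data $(b,u,z)$ in a fixed bounded set.

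Let $h_k(t)=(2/\sqrt3)\sin\theta_k-\theta_k$ and $G_k(t)=\int_0^t\mathrm{Re}(b_ke^{i\theta_k})\,dt'$. Then

$$z_k(t)=z_k(0)e^{\mu[h_k(t)-h_k(0)]+G_k(t)}+\beta\int_0^te^{\mu[h_k(t)-h_k(t')]+G_k(t)-G_k(t')}\,dt'. \tag{5}$$

On $[0,2\pi]$, $h_k$ increases only between the times $t_k^\mp$ at which $\theta_k=2\pi\mp\pi/6$. It rises by $L$, and $|h_k''(t_k^\pm)|=1/\sqrt3$. Since $\pi/4\le\phi_k\le19\pi/12$, we also have $h_k'(0)<0$ and $h_k(t)<h_k(0)$ for $t>0$.

Suppose for the moment that $|b_k|,|u|\le C$, so that the $G_k$ are uniformly Lipschitz. The first term of (5) then has $L^1$ norm $O(1/\mu)$. By Laplace's method and (2), the measure $\beta e^{\mu[h_k(t)-h_k(t')]}dt'dt$ on $0\le t'\le t\le2\pi$ tends to a unit mass at $(t_k^-,t_k^+)$. Hence, up to $o(1)$ in $L^1$, $z_k$ is a positive unit pulse concentrating at $t_k^+$, multiplied by

$$S_k=\exp[G_k(t_k^+)-G_k(t_k^-)].$$

Moreover, $z_k(2\pi)$ is exponentially small.

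These estimates hold up to the first time the bound $C$ is attained. Equation (4) is linear with inputs $z_k$, and each $S_k$ is determined up to $o(1)$ by the data and the earlier pulses. Induction over the pulses therefore bounds the solution, up to $o(1)$, by a constant independent of $C$. A sufficiently large $C$ is thus never attained.

It follows that the time-$2\pi$ map converges uniformly to that of (4) with the $z_k$ and $\alpha$ terms removed and with jumps

$$b_k\mapsto b_k-e^{-i\pi/6}S_k\quad\text{at }t=t_k^+. \tag{6}$$

The section is reached at time $2\pi-\mathrm{Im}\,b_1(2\pi)/R+O(R^{-2})$. This correction subtracts $i\,\mathrm{Im}\,b_1(2\pi)+O(1/\mu)$ from every $b_k$.

All these estimates remain valid for complex values of the real coordinates, and the maps are holomorphic in them. By Cauchy's estimates, the return map converges in $C^1$ on bounded sets.

*Step 2: the return map at small $K$.* Let $d=1+i/\sqrt3$ and $\chi_k=\mathrm{Im}(d\,b_k)$. Since $de^{-i\pi/6}$ is real, the jumps (6) leave $\chi_k$ unchanged, however irregular the pulses are. A common shift of all $\mathrm{Im}\,b_k$ changes neither $X$ nor $S_k$. We may therefore take $\chi$ modulo such shifts, normalized by $\sum_k\chi_k=0$.

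Write $u=KU$ and first put $K=0$ in the limit system. Then $v_k=\ln(\sqrt3S_k/2)$ equals $\mathrm{Re}\,b_k(0)$ plus a constant. We use this shifted $\mathrm{Re}\,b_k(0)$ as a coordinate for all $K$. At $K=0$, one turn fixes $\chi$ and applies to each $v_k$ the Ricker map

$$f(v)=v+r-e^v.$$

The part of $X$ that depends on $\chi$ is $\mathrm{Re}(i\hat\chi e^{it})$, where $\hat\chi=n^{-1}\sum_j\chi_je^{i\phi_j}$. The periodic response of $U$ to it is $U_\chi(t)=-\mathrm{Re}[i\hat\chi e^{it}/(1+i)]$. Put $V=U(0)-U_\chi(0)$.

For $K>0$, one turn changes $\chi_k$ by $K\int_0^{2\pi}\mathrm{Im}(de^{-i\theta_k})\,U\,dt$. Take $\mu\ge1/K$ so large that the error of Step 1 is at most $K^2$ in the new coordinates. The true return map is then

$$\begin{aligned}v_k'&=f(v_k)+O(K),& V'&=e^{-2\pi}V+F_1(v)+O(K),\\ z'&=O(K^2),& \chi'&=\chi+K[M\chi+F_2(v,V)]+O(K^2).\end{aligned} \tag{7}$$

Here $F_1$ and $F_2$ are smooth and independent of $K$ and $\mu$, and the errors are in $C^1$ on a prescribed bounded set. The matrix $M$ is the contribution of $U_\chi$:

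$$(M\chi)_k=-\pi\,\mathrm{Re}\frac{d\,\hat\chi e^{-i\phi_k}}{1+i}.$$

For $n=2,3$, Parseval's identity gives $n|\hat\chi|^2=|\chi|^2/(n-1)$. Thus

$$\chi\cdot M\chi=-\kappa|\chi|^2,\qquad \kappa=\frac{\pi(1+1/\sqrt3)}{2(n-1)}. \tag{8}$$

*Step 3: locking.* Let $J=[v_-,r]$ with $v_-<\min\{f(r),\ln r\}$. Since $f$ is concave and at most $r-1$, it maps $J$ into its interior. Choose $C_1$ with $(1-e^{-2\pi})C_1>\sup_{J^n}|F_1|$. Then choose $C_2$ with $\kappa C_2>\sup|F_2|$, the supremum being over $J^n\times[-C_1,C_1]$.

By (7) and (8), for small $K$ the set

$$v\in J^n,\qquad |V|\le C_1,\qquad |\chi|\le C_2,\qquad |z|\le1$$

is mapped into its interior. The $b_k$ are therefore bounded during every turn, which proves (a).

*Step 4: chaos.* For $r\ge10$, define small and large turns by the subintervals

$$J_0=[1-r,\;1-r+\ln3r],\qquad J_1=[2,\;\ln3r]$$

of $J$. Evaluation at the endpoints shows that the interior of $f(J_0)$ contains $J_1$, and the interior of $f(J_1)$ contains $J_0\cup J_1$. Also $f'>0.99$ on $J_0$ and $|f'|>6$ on $J_1$. If lengths in $J_0$ are given weight $1/2$, every allowed transition expands by more than $1.9$.

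Let $\eta=(V,\chi,z)$. Use the maximum of the weighted $|\delta v_k|$, $|\delta V|/C_3$, $|\delta\chi|/C_4$ and $|\delta z|$ as the norm. Choosing $C_3$ and then $C_4$ large makes $\eta'$ a function of $(v,\eta)$ with Lipschitz constant at most $1-\kappa K/2$.

Given $n$ admissible two-sided itineraries, solve the $v$ equations backward along the prescribed branches of $f^{-1}$, and the $\eta$ equation forward. This defines a contraction on the space of sequences with those itineraries. Its unique fixed point is the required orbit.

Along these orbits, the derivative of (7) is within $O(K)$ of

$$\delta v_k'=f'(v_k)\delta v_k,\qquad \delta V'=e^{-2\pi}\delta V+DF_1\delta v,\qquad \delta\chi'=\delta\chi,\qquad \delta z'=0.$$

This triangular system has an expanding bundle of dimension $n$, the neutral $\chi$ directions, and $n+1$ directions contracted by a factor $e^{-2\pi}$ or less. Exponential dichotomies persist under small perturbations, and their projections change by the order of the perturbation [15]. We apply this at both spectral gaps.

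On the perturbed middle bundle, $\delta v$, $\delta V$ and $\delta z$ are $O(K)|\delta\chi|$. Equations (7) and (8) then give $|\delta\chi'|=(1-\kappa K+O(K^2))|\delta\chi|$. Dividing by the return time $2\pi+O(1/\mu)$ yields (3). The flow direction supplies the zero exponent. ∎

Step 4 with only the variables $(v,z)$ shows that a single uncoupled oscillator also has a horseshoe at these parameters. Part (a) implies that the minimum of the similarity function used in [12] is $O(\mu^{-2})$.

For $n\ge4$ the first harmonic leaves $n-3$ relative phases undetermined, so a finer calculation is needed. We carry it out in the periodic regime, with no smallness assumption on $K$. Fix $\mu>0$ and $\sigma>1/(1+\mu^2)$, put $\alpha=\sigma\beta$, and let $\beta$ be small. Define

$$c_0=1,\qquad c_j=\frac{(2j-1)R^2}{2j(\mu^2+j^2)}\,c_{j-1}.$$

From now on $R$ is the positive root of

$$R^{-2}\sum_{j\ge1}c_j=\frac\sigma2. \tag{9}$$

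It exists and is unique because the left side increases from $1/[2(1+\mu^2)]$ to infinity. Set

$$\gamma=-R^{-2}\sum_{j\ge2}(j-1)\Big(1-\frac{ij}\mu\Big)c_j,\qquad q=\frac{\mathrm{Im}\,\gamma}{\mathrm{Re}\,\gamma},$$

and note that $\mathrm{Re}\,\gamma<0$. With $I_\nu$ the modified Bessel function, define for $m\ge0$

$$\zeta_m=\frac{\pi(-i)^m}{\sinh\pi\mu}I_{m-i\mu}(R)I_{i\mu}(R),\qquad \rho_m=\frac{R\zeta_{m+1}}{\zeta_m},$$

$$B_m=(q+i)(\mu-im)-i\bar\rho_m,\qquad D_m=B_0\frac{\zeta_m}{\bar\zeta_m}-B_m.$$

Finally, for $m\ge2$, put

$$\tau_m=m-\frac{mK}{m^2-1},\qquad W_m=\frac{m^2|\zeta_m|^2}{(m^2-1)^2},\qquad \ell_m=-W_m\,\mathrm{Re}\frac{D_m}{1+i\tau_m}. \tag{10}$$

**Theorem 2.** *Let $n\ge2$ and $K>0$. For small $\beta>0$, system (1) has a splay solution $x_k(t)=x(\omega t+2\pi k/n)$, with $x(\theta)=R\cos\theta+O(\beta)$ and $\omega=1+O(\beta)$. Its $3n+1$ Lyapunov exponents are:*

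- *$n$ exponents tending to $-\mu$, and three tending to the real parts of the roots of $s^3+s^2+(1+K)s+1$, which are negative;*
- *one zero exponent;*
- *$\max(1,n-2)$ exponents $2\beta\,\mathrm{Re}\,\gamma+O(\beta^2)$;*
- *for $n\ge3$, two exponents $\beta\,\mathrm{Re}\,\gamma+O(\beta^2)$;*
- *for $n\ge4$ and $p=2,\dots,n-2$, the exponents*

$$\lambda_p=-\frac{K\beta^2}{R^2}\sum_{j\ge0}\big(\ell_{jn+p}+\ell_{jn+n-p}-2\ell_{jn+n}\big)+O(\beta^3). \tag{11}$$

*The range of $\beta$ for existence and the remainder in (11) are uniform in $n$ and $p$. For $n=2,3$ and any $K>0$, the state is orbitally asymptotically stable when $\beta$ is small.*

*Proof. Step 1: the waveform.* Angle brackets denote means over $\theta$, and subscripts denote Fourier coefficients. The equation $\zeta'=1+(R\cos\theta-\mu)\zeta$ has a unique periodic solution. Its coefficients satisfy $\zeta_{-m}=\bar\zeta_m$ and

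$$(\mu+im)\zeta_m-\tfrac R2(\zeta_{m-1}+\zeta_{m+1})=\delta_{m0}. \tag{12}$$

The Bessel expression above solves (12). For $m\ge1$ this is the identity $I_{\nu-1}-I_{\nu+1}=2\nu I_\nu/R$. For $m=0$ it follows from $I_{\nu+1}=I_\nu'-\nu I_\nu/R$ and the Wronskian $I_\nu I_{-\nu}'-I_\nu'I_{-\nu}=-2\sin(\pi\nu)/(\pi R)$.

The same identities give $\mathrm{Im}\,\zeta_1=-\frac12\partial_R\zeta_0$. The series for a product of Bessel functions [16] gives $\mu\zeta_0=\sum_{j\ge0} c_j$. Hence

$$R\zeta_1=\sum_{j\ge1}(1-ij/\mu)c_j,\qquad \gamma=-\tfrac R2\,\partial_R(\zeta_1/R). \tag{13}$$

Multiplying (12) by $\bar\zeta_m$, taking imaginary parts and summing gives

$$\tfrac R2\,\mathrm{Im}(\zeta_{m+1}\bar\zeta_m)=-\sum_{j>m}j|\zeta_j|^2<0.$$

So no $\zeta_m$ vanishes, and

$$\mathrm{Im}\,\rho_m<0,\qquad \rho_{m-1}=\frac{R^2}{2\mu+2im-\rho_m}. \tag{14}$$

*Step 2: existence.* For a splay solution, $z=\beta Z[x]$, where $Z[x]$ is the periodic solution of $\omega Z'=1+(x-\mu)Z$. It depends analytically on $\omega$ and $x\in C(S^1)$. Only harmonics divisible by $n$ drive $u$.

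Write $[m\equiv p]$ for the indicator of congruence modulo $n$, and define

$$P^p_m(s)=\frac{s-\alpha}{s^2-\alpha s+1+[m\equiv p]\,K(s-\alpha)/(1+s)}.$$

Eliminating $y$ and $u$ gives

$$x_m=-\beta P^0_m(im\omega)Z[x]_m,\qquad |m|\ne1.$$

These multipliers are regular near $\omega=1$, $\alpha=0$. They are $O(1/(1+|m|))$ uniformly in $n$ and $p$, so they map $L^2$ boundedly into $C(S^1)$. Fix $x_{\pm1}=R/2$, with $R$ free for the moment. The implicit function theorem then gives $x=R\cos\theta+O(\beta)$.

With $\omega=1+\beta\nu$, the remaining equation for $m=1$ is

$$\zeta_1/R=\sigma/2-i\nu+O(\beta).$$

At $\beta=0$ its real part is (9). Its Jacobian in $(R,\nu)$ is nonsingular because $\mathrm{Re}\,\gamma\ne0$. This proves existence.

*Step 3: the Floquet problem.* At $\beta=0$ the variational system is triangular. The $z_k$ give the exponent $-\mu$, and the mean field gives the stated cubic, which is stable by the Routh–Hurwitz criterion. The other $2n-2$ multipliers equal $1$.

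To follow them, put

$$\delta x_k=e^{\beta lt-2\pi ipk/n}\,a(\omega t+2\pi k/n).$$

The profile of $\delta z_k$ is $\beta\mathcal La$, where $\mathcal La=(\omega\partial_\theta+\beta l+\mu-x)^{-1}(Z[x]a)$. As in Step 2,

$$a_m=-\beta P_m^p(\beta l+im\omega)(\mathcal La)_m,\qquad |m|\ne1. \tag{15}$$

A Neumann series solves (15) in terms of $a_{\pm1}$. For $p\not\equiv\pm1$, the two remaining equations are

$$\big(l\pm i\nu-\sigma/2+O(\beta)\big)a_{\pm1}+\tfrac12(\mathcal La)_{\pm1}=0. \tag{16}$$

They depend on $p$ only through (15).

At $\beta=0$, $\mathcal L$ is the derivative of $Z[x]$. By (13), equations (16) reduce to

$$la_1=\gamma(a_1+a_{-1}),\qquad la_{-1}=\bar\gamma(a_1+a_{-1}). \tag{17}$$

The roots are $l=2\,\mathrm{Re}\,\gamma$ and $l=0$. Both are simple, so they continue analytically in $\beta$.

For $p=1$ and $n\ge3$, the $a_1$ equation acquires the term $Ka_1/[2\beta(1+i+O(\beta))]$. This forces $a_1=O(\beta)a_{-1}$ and leaves the single root $l=\bar\gamma+O(\beta)$. The case $p=-1$ is conjugate. For $n=2$ only $p=0$ contributes.

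Different values of $p$ belong to different characters of the cyclic symmetry of the orbit, so the solutions found are independent. They account for all $2n-2$ multipliers.

*Step 4: the roots near zero.* The null vector of (17) is $a=-R\sin\theta$, for which $\mathcal La=\zeta'$. The left null functional is $\langle ga\rangle$, with $g=\sin\theta+q\cos\theta$. Its value on the null vector is $-R/2$.

For $p=0$, time translation makes $l=0$ an exact root for every $\beta$. It therefore suffices to compare $p$ with $0$. At $\beta=0$ and $m\ge2$,

$$P_m^p(im)=\frac{im}{1-m^2}-[m\equiv p]H_m,\qquad H_m=-\frac{Km^2}{(m^2-1)^2(1+i\tau_m)}.$$

The same holds for negative $m$ with $H_{-m}=\bar H_m$. Replacing $0$ by $p$ thus changes the solution of (15) by $\beta\Delta+O(\beta^2)$, where $\Delta_0=\Delta_{\pm1}=0$ and

$$\Delta_m=([m\equiv p]-[m\equiv0])\,imH_m\zeta_m.$$

First-order perturbation of the simple root of (16) gives

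$$l=\frac\beta R\langle g\,\mathcal L\Delta\rangle+O(\beta^2)=\frac\beta R\langle\xi\zeta\Delta\rangle+O(\beta^2), \tag{18}$$

where $\xi$ is the real periodic solution of $-\xi'+(\mu-R\cos\theta)\xi=g$.

Equation (12) at $m=0$ gives $\mathrm{Re}\,\rho_0=\mu-1/\zeta_0$, so $B_0=\mu q-\mathrm{Im}\,\rho_0+i/\zeta_0$. Using this and (12), substitution verifies that

$$R\xi_{-m}=B_0\zeta_m\quad(m\ge1),\qquad R\xi_0=B_0\zeta_0-q-i.$$

Equation (12) also gives $R(g\zeta)_{-m}=B_m\bar\zeta_m$ for $m\ge1$. Since $(\xi\zeta)'=\xi-g\zeta$, we obtain

$$-im(\xi\zeta)_{-m}=\bar\zeta_mD_m/R.$$

Harmonic $m\ge2$ therefore contributes to $\beta l$ the amount

$$([m\equiv p]-[m\equiv0])\,\frac{K\beta^2}{R^2}\,\frac{W_mD_m}{1+i\tau_m}.$$

Harmonic $-m$ contributes the conjugate coefficient, with its own indicators. Summing real parts gives (11). All bounds on the multipliers were uniform in $n$ and $p$. ∎

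We now settle the signs in (11) for $\mu=4$, the periodic case of [12], on the line $\alpha=\beta$. Below, "stable" means orbitally asymptotically stable for all sufficiently small $\beta$, at the given $n$ and $K$. "Unstable" likewise refers to all sufficiently small $\beta$.

**Theorem 3.** *Let $\mu=4$, $\alpha=\beta$ and $K_*=3+\frac32\,\mathrm{Re}D_2/\mathrm{Im}D_2$. Then $2.52<K_*<2.61$, and:*

*(a) If $0<K<K_*$, the splay state is stable for every $n\ne4$. If $0<K\le2.4$, it is also stable for $n=4$.*

*(b) If $K>K_*$, it is unstable for all sufficiently large $n$. If $3\le K\le4$, it is unstable for every $n\ge4$.*

*Proof. Step 1: the second harmonic.* Equation (9) reads $\sum_{j\ge1}c_j/c_1=17$. Since $c_j/c_{j-1}<1/4$ for $j\ge13$, sixteen terms and a geometric tail bound suffice for the following values.

The sum is below $16.94$ at $R^2=45.1$ and above $17.06$ at $R^2=45.2$. So $|R^2-45.15|<0.05$. The number $-4q$ is the mean of $j$ with weights $(j-1)c_j$, and it increases with $R$. It exceeds $5.754$ at the first endpoint and is below $5.764$ at the second. Hence $|q+1.44|<0.002$.

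By (14), $\rho_m$ lies in the disc with centre $-11.3i/(m+1)$ and radius $11.3/(m+1)$. If $|\rho_m-\tilde\rho_m|\le\varepsilon$ and $N=8+2im-\tilde\rho_m$, then (14) also gives

$$\Big|\rho_{m-1}-\frac{45.15}N\Big|\le\frac{0.05+45.15\,\varepsilon/|N|}{|N|-\varepsilon}.$$

Starting from $|\rho_7+1.42i|\le1.42$, we obtain these enclosing discs.

| $m$ | centre | radius |
|---|---|---|
| 6 | $1.197-2.307i$ | 0.24 |
| 5 | $1.224-2.574i$ | 0.05 |
| 4 | $1.500-2.783i$ | 0.016 |
| 3 | $1.851-3.071i$ | 0.01 |
| 2 | $2.312-3.410i$ | 0.01 |
| 1 | $2.943-3.834i$ | 0.011 |
| 0 | $3.830-4.419i$ | 0.016 |

Thus $B_0=-1.34+0.17i$ and $B_2=-0.35+4.57i$, each to within $0.03$. Also $\zeta_2/\bar\zeta_2=\rho_0\rho_1/\overline{\rho_0\rho_1}=-0.92+0.39i$ to within $0.02$. Therefore

$$|D_2-(1.52-5.25i)|<0.1. \tag{19}$$

Write $\ell_m=W_me_m$, where

$$e_m=\frac{-\tau_m\,\mathrm{Im}D_m-\mathrm{Re}D_m}{1+\tau_m^2}.$$

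Since $\tau_2=2-2K/3$, the sign of $\ell_2$ is that of $K_*-K$, and (19) gives the stated bounds on $K_*$. It also gives $e_2>1/6$ for $K\le2.4$, and $e_2<-1$ for $3\le K\le4$.

*Step 2: the higher harmonics.* Let $m\ge3$ and $K\le4$, so that $m/2\le\tau_m\le m$. The general disc for $\rho_m$ and the bound $|B_0|<1.39$ give

$$-m-1.3\le\mathrm{Re}D_m\le7.2-m,\qquad 1.43m-0.2\le-\mathrm{Im}D_m\le1.45m+8.2.$$

It follows that $\frac12\le e_m\le8$. The lower bound is a concave quadratic inequality in $\tau_m$, which holds at both endpoints. The upper estimate is largest at $\tau_m=m/2$.

Next, $|\zeta_{m+1}/\zeta_m|^2=|\rho_m|^2/R^2$. We bound this by the table for $m\le6$, and by $11.3/(m+1)^2$, from (14), for $m\ge7$. This gives $W_3<W_2/8$ and $W_{m+1}<W_m/6$ for $m\ge3$. Hence

$$0<\ell_m<W_2,\qquad \ell_4<W_2/6,\qquad \ell_m>2\ell_{m'}\quad(m\ge3,\ m'\ge m+2). \tag{20}$$

*Step 3: the signs.* For $K\le4$, (20) shows that every bracket in (11) not containing $\ell_2$ is positive.

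If $K<K_*$, then $\ell_2>0$, and $\ell_2+\ell_{n-2}-2\ell_n>0$ for $n\ge5$. For $n=4$ this bracket is $2(\ell_2-\ell_4)$, which is positive when $K\le2.4$. Together with Theorem 2, this proves (a).

If $K>K_*$, the sum in (11) for $p=2$ tends to $\ell_2<0$ as $n\to\infty$, because $\sum|\ell_m|$ converges. So $\lambda_2>0$ for large $n$.

If $3\le K\le4$, rewrite that sum as

$$\ell_2+\ell_{n-2}+\sum_{j\ge1}(\ell_{jn+2}+\ell_{jn+n-2}-2\ell_{jn}).$$

We have $\ell_2<-W_2$ and $\ell_{n-2}<W_2$, and each remaining bracket is negative by (20). So $\lambda_2>0$ for every $n\ge4$. ∎

The couplings reported in [12] have $K<1$, inside the stable range of Theorem 3. At other Rössler parameters, however, even weak coupling fails. As $\sigma\downarrow1/(1+\mu^2)$, we have $R\to0$, $q\to-2/\mu$ and $\rho_m\sim R^2/[2\mu+2i(m+1)]$. Hence

$$D_2\to\frac{2\,[\,2\mu^3-\mu-i(5\mu^2+2)\,]}{\mu(\mu^2+1)}.$$

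Since $\tau_2<2$, this makes $\ell_2$ negative and of order $R^4$ for $\mu\ge6$, while $\sum_{m\ge3}|\ell_m|=O(R^6)$. Thus for $\mu\ge6$, any $K>0$ and any $n\ge4$, the splay state is unstable when $\sigma$ is close enough to this limit.

To summarize, we have proved antiphase locking of two and three Rössler oscillators in a chaotic regime, and computed the $n-1$ exponents that leave zero. In the periodic regime we have found the leading-order Lyapunov spectrum for all $n$ and $K$. Feedbacks of opposite sign always stabilize the lag $2\pi/n$ there for $n\le3$. For $n\ge4$ they need not, and Eq. (11) is the criterion.

The results are local in phase space and asymptotic in the parameters. We have not quantified how small $\beta$ or how large $\mu$ must be, so the value $\alpha=\beta=0.1$ of [12] is not certified. In Theorem 3(a), the bound on $\beta$ may depend on $n$. The horseshoe of Theorem 1 lies in a trapping region, but we do not claim that typical orbits there are chaotic. Chaotic locking for $n\ge4$ remains open.

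**References**

[1] M. G. Rosenblum, A. S. Pikovsky and J. Kurths, Phys. Rev. Lett. **76**, 1804 (1996).

[2] K. Josić and D. J. Mar, Phys. Rev. E **64**, 056234 (2001); M. Beck and K. Josić, Chaos **13**, 247 (2003).

[3] L. S. Tsimring, N. F. Rulkov, M. L. Larsen and M. Gabbay, Phys. Rev. Lett. **95**, 014101 (2005); R. Berner, S. Yanchuk, Y. Maistrenko and E. Schöll, arXiv:2105.06694.

[4] P. Ashwin and J. W. Swift, J. Nonlinear Sci. **2**, 69 (1992).

[5] S. Watanabe and J. W. Swift, J. Nonlinear Sci. **7**, 503 (1997).

[6] M. Calamai, A. Politi and A. Torcini, arXiv:0903.1867.

[7] R. Nicks, R. Allen and S. Coombes, arXiv:2310.02725.

[8] P. Zgliczyński, Nonlinearity **10**, 243 (1997).

[9] M. R. Cândido, D. D. Novaes and C. Valls, arXiv:1903.02398; J. Llibre and W. Szumiński, arXiv:2609.17336.

[10] A. C. Fowler and M. J. McGuinness, ANZIAM J. **65**, 93 (2023).

[11] G. Katriel, Physica D **237**, 2933 (2008).

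[12] G. Ambika and S. Verma, arXiv:0812.3753.

[13] V. Resmi, G. Ambika and R. E. Amritkar, Phys. Rev. E **81**, 046216 (2010).

[14] C. Quintero-Quiroz and M. G. Cosenza, arXiv:1404.1625.

[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 7.6.

[16] *NIST Digital Library of Mathematical Functions*, Secs. 10.28, 10.29 and 10.31.
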